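\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Kdim}{Kdim}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\hp}{h_{\mathrm{pol}}}

\title{Shuffling functors, roots of unity,\\ and the Rouquier dimension of category $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

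\begin{document}
\maketitle

\begin{abstract}
We estimate the Rouquier dimension of the derived categories of blocks of
category $\cO$. For the principal block of $\mathfrak{sl}_n$, and of the
other classical Lie algebras of rank $n$, it is at least
$(\frac{\sqrt2}{3}-o(1))\,n^{3/2}$. For the principal block of a parabolic
category $\cO$ in type $A$ whose Levi blocks have distinct sizes, it lies
between $\ba-1$ and $2\ba$, where $\ba$ is a value of Lusztig's
$\ba$-function. The lower bounds come from a general inequality between the
dimension of a triangulated category and the polynomial entropy of a base
point free autoequivalence. We apply it to a product of derived coshuffling
functors, whose growth is detected by the Hecke algebra at $q=-1$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

This paper is about the size of the bounded derived category of a block of
the Bernstein-Gelfand-Gelfand category $\cO$. The two classical measures of
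the size of a block are its global dimension and its Loewy length. Koszul
duality (\cite{BGS,MOS}) interchanges them, up to a shift by one, and
neither is invariant under derived equivalences in general. Both bound from
above an intrinsic invariant, the \emph{Rouquier dimension} $\dim\cD^b$ from
\cite{Ro1}. This is the least number of cones which suffices to build all
objects from a single one. For coherent sheaves on a smooth variety it is
conjecturally the dimension of the variety (\cite{Or}).

The usual lower bounds need either explicit families of modules (\cite{Op})
or a large commutative ring of cohomology operators (\cite{BIKO}). A block
of $\cO$ has finite global dimension, so all its Ext-algebras are finite
dimensional. It has, however, many derived autoequivalences. These include
the shuffling and twisting functors, which Mazorchuk, Ovsienko and Stroppel
showed in \cite{MOS} to be Koszul dual. We use them to obtain:
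\begin{itemize}
\item the inequality $\dim\sT\geq\hp(\Phi)-1$ for any base point free
autoequivalence $\Phi$ of an Ext-finite triangulated category $\sT$, where
$\hp$ is the polynomial entropy (Theorem~\ref{general});
\item a base point free autoequivalence of $\cD^b(\cO_0)$, namely the
product of the full twists on $2,3,\dots,n$ strands
(Proposition~\ref{bpf});
\item large Jordan blocks for its action on the graded Grothendieck group,
once the grading shift is specialized to $\sqrt{-1}$
(Proposition~\ref{jordan});
\item the two estimates below, with consequences for twisting functors and
for the representation dimension (Section~\ref{s6}).
\end{itemize}

For a partition $\la$ with transpose $\la'$ put
\[
\ba(\la)=\sum_i(i-1)\la_i=\sum_j\binom{\la'_j}{2}.
\]
Call $\la$ \emph{strict} if its nonzero parts are distinct, and let
$\trianglerighteq$ be the dominance order. For a partition $\mu$ of $n$, let
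$\cO^\mu_0$ be the principal block of a parabolic category $\cO$ for
$\mathfrak{sl}_n$ whose Levi blocks have sizes $\mu_1,\mu_2,\dots$, in any
order.

\begin{theorem}\label{mainpar}
For every strict partition $\la\trianglerighteq\mu$ we have
\[
\ba(\la)-1\;\leq\;\dim\cD^b(\cO_0^\mu)\;\leq\;2\,\ba(\mu).
\]
In particular, if $\mu$ is strict, then the dimension lies between
$\ba(\mu)-1$ and $2\,\ba(\mu)$.
\end{theorem}

\begin{theorem}\label{mainreg}
Let $\mg$ be $\mathfrak{sl}_n$, $\mathfrak{so}_{2n+1}$, $\mathfrak{sp}_{2n}$
or $\mathfrak{so}_{2n}$, with $n\geq2$, and let $w_0$ be the longest element
of its Weyl group. If $k\geq1$ and $k(k+1)/2\leq n$, then
\[
\binom{k+1}{3}-1\;\leq\;\dim\cD^b(\cO_0)\;\leq\;\ell(w_0).
\]
In particular, $\dim\cD^b(\cO_0)\geq(\frac{\sqrt2}{3}-o(1))\,n^{3/2}$.
\end{theorem}

These results fall short of an exact formula. For strict $\mu$ a factor of
about two remains. For the full principal block we do not determine the
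exponent, which lies between $3/2$ and $2$.

\subsection*{A (small) example: why a root of unity appears}

Let $\mg=\mathfrak{sl}_2$ and let $\theta$ be the translation through the
wall. The square of the derived coshuffling functor is a complex
$\theta\to\theta\to\ID$. The minimal complex of its $a$-th power contains
$2a$ copies of $\theta$, so it grows linearly. The ordinary Grothendieck
group does not show this, because the functor acts on it trivially. On the
graded Grothendieck group it acts by $H^2$, where $(H-v^{-1})(H+v)=0$. At
$v=\sqrt{-1}$ the two eigenvalues of $H$ coincide and $H^2$ becomes a Jordan
block of size two. This recovers the linear growth.

\subsection*{A (large) example: the staircase}

For $\mu=(k,k-1,\dots,1)$, Theorem~\ref{mainpar} gives the following ranges.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$k$ & rank of $\mg$ & $\dim\cD^b(\cO^\mu_0)$ & global dimension of $\cO_0^\mu$\\
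\hline
$4$ & $9$ & $9$ to $20$ & $70$\\
$7$ & $27$ & $55$ to $112$ & $644$\\
$20$ & $209$ & $1329$ to $2660$ & $41230$\\
\hline
\end{tabular}
\end{center}
The last three columns grow like $n$, $n^{3/2}$ and $n^2$ respectively. So
in this family the exponent $3/2$ is exact.

\subsection*{Earlier work}

The proof of Theorem~\ref{general} adapts the method of Koszul objects and
ghost maps of Rouquier \cite{Ro1} and of Bergh, Iyengar, Krause and
Oppermann \cite{BIKO}. Ample line bundles play a similar role in Olander's
work \cite{Ol}. Polynomial entropy, and the idea of bounding it from below
by Jordan blocks, are due to Fan, Fu and Ouchi \cite{FFO}. Our main external
input is the diagonalization of the full twist by Elias and Hogancamp
\cite{EH1}.

The choice of functor was suggested by the conjectures of Gorsky, Negu\c{t}
and Rasmussen \cite{GNR}, in which nested full twists correspond to line
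bundles on the flag Hilbert scheme. That scheme contains products of flag
varieties of dimension $\binom{k+1}{3}$. Our proofs do not use these
conjectures. Finally, the Boolean Bruhat intervals of \cite{ELPSW} suggest a
lower bound of order $n\log n$ for $\mathfrak{sl}_n$. We know of no earlier
bound of larger order.

\subsubsection*{Guide to the reader}

Section~\ref{s2} lists the results we quote. Section~\ref{s3} is abstract
and involves no Lie theory. Sections~\ref{s4} and~\ref{s5} verify the two
hypotheses needed to apply it.

\section{Preliminaries}\label{s2}

All categories and functors are $\mC$-linear. In a triangulated category we
write $\Hom^*(X,Y)=\bigoplus_{i\in\mZ}\Hom(X,Y[i])$, and we call the
category \emph{Ext-finite} if all these spaces are finite dimensional.

\subsection{The dimension of a triangulated category}

Let $\sT$ be triangulated and $G\in\sT$. Let $\langle G\rangle_1$ consist of
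the direct summands of finite sums of shifts of $G$. Let
$\langle G\rangle_{e+1}$ consist of the direct summands of extensions of an
object of $\langle G\rangle_1$ by an object of $\langle G\rangle_e$. Then
$\dim\sT$ is the least $e$ such that $\sT=\langle G\rangle_{e+1}$ for some
$G$. A morphism $f$ is a \emph{$G$-ghost} if $\Hom^*(G,f)=0$. The following
facts are standard, see \cite{Ro1}.

\begin{lemma}\label{standard}
\begin{enumerate}[(a)]
\item\label{ghost} A composition of $c$ $G$-ghosts whose source lies in
$\langle G\rangle_c$ is zero.
\item\label{loewy} Let $A$ be a finite dimensional algebra. If
$(\operatorname{rad}A)^{e+1}=0$, or if $A$ has global dimension at most $e$,
then $\dim\cD^b(A\text{-}\mathrm{mod})\leq e$.
\end{enumerate}
\end{lemma}

For an exact autoequivalence $\Phi$ of an Ext-finite category $\sT$ put
\[
\hp(\Phi)=\sup_{X,Y\in\sT}\ \limsup_{a\to\infty}
\frac{\log\dim\Hom^*(X,\Phi^aY)}{\log a}.
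\]
Following \cite{FFO}, we call this number the \emph{polynomial entropy} of
$\Phi$. We will only use it for functors of polynomial growth.

\subsection{Soergel bimodules and full twists}

Let $\sK_m$ be the bounded homotopy category of graded Soergel bimodules for
$S_m$ over $\mC[x_1,\dots,x_m]$. It is monoidal, with unit $\mathbf 1$ and
grading shift $\langle1\rangle$. Adjoining variables gives exact monoidal
functors $\sK_m\to\sK_l$ for $m\leq l$, which we omit from the notation.

For a simple reflection $s$ let $F_s=(B_s\to\mathbf 1\langle1\rangle)$ be
the Rouquier complex, with $B_s$ in position zero. These complexes are
invertible and satisfy the braid relations (\cite{Ro2}). Let
$\Theta_m\in\sK_m$ be the complex of the positive full twist on $m$ strands.

\begin{theorem}[Elias and Hogancamp]\label{EH}
\begin{enumerate}[(i)]
\item\label{EH.1} {\rm(\cite{EH1})} There are finitely many morphisms
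$\alpha_p:\mathbf 1\to\Theta_m\langle j_p\rangle[i_p]$ in $\sK_m$,
$1\leq p\leq N$, with all $i_p$ even, such that
\[
\Cone(\alpha_N)\otimes\dots\otimes\Cone(\alpha_1)\cong0.
\]
\item\label{EH.2} {\rm(\cite{EH2})} The endofunctors $\Theta_m\otimes{}_-$
and ${}_-\otimes\Theta_m$ of $\sK_m$ are isomorphic.
\end{enumerate}
\end{theorem}

We call the $\alpha_p$ the \emph{eigenmaps of level $m$}. There is one for
each partition of $m$.

\subsection{The action on category $\cO$}\label{s2.3}

From now on $\mathscr{A}$ denotes one of the blocks in
Theorems~\ref{mainpar} and~\ref{mainreg}. It is the module category of a
basic finite dimensional Koszul algebra $A$ of finite global dimension
(\cite{BGS}). In particular, $\cD^b(\mathscr A)$ is Ext-finite.

In all cases $S_n$ is a standard parabolic subgroup of the Weyl group. By
\cite{So}, Soergel bimodules for $S_n$ act on $\cO_0$ by projective
functors, with $B_s$ acting as the translation $\theta_s$ through the wall.
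Projective functors are exact and preserve parabolic subcategories, and the
action has a graded lift (\cite{St}). Taking total complexes gives an exact
monoidal action of $\sK_n$ on $\cD^b(\mathscr A)$ and on its graded version.
On $\cD^b(\cO_0)$ the complex $F_s$ acts as the derived coshuffling functor,
the inverse of the derived shuffling functor (\cite{MS}).

Let $\mathcal H_n$ be the Hecke algebra of $S_n$ over $\mC[v^{\pm1}]$, with
generators $H_1,\dots,H_{n-1}$ satisfying $(H_i-v^{-1})(H_i+v)=0$. Let
$\mathsf K$ be the complexified Grothendieck group of finite dimensional
graded $A$-modules. It is a free $\mC[v^{\pm1}]$-module, and both the simple
modules and the indecomposable projective modules form bases. It is an
$\mathcal H_n$-module, on which $F_{s_i}$ acts as $H_i$. At $v=1$ it becomes
$\operatorname{Ind}_{S_\mu}^{S_n}\operatorname{sgn}$ if
$\mathscr A=\cO_0^\mu$, and a nonzero free $\mC S_n$-module if
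$\mathscr A=\cO_0$.

\section{Base point free autoequivalences}\label{s3}

In this section $\sT$ is an Ext-finite triangulated category and $\Phi$ is
an exact autoequivalence of $\sT$. Even shifts produce no signs, and we
often leave them out of the notation.

\subsection{Sections}

A \emph{section} of $\Phi$ is a morphism of exact functors
$\alpha:\ID\to\Phi[i]$ with $i$ even. For $X,Y\in\sT$ put
\[
M(X,Y)=\bigoplus_{a\geq0}M(X,Y)_a,\qquad M(X,Y)_a=\Hom^*(X,\Phi^aY).
\]
A section $\alpha$ maps $M(X,Y)_a$ to $M(X,Y)_{a+1}$ by
$f\mapsto\alpha_{\Phi^aY}\circ f$.

\begin{definition}\rm
The functor $\Phi$ is \emph{base point free} if it has a finite set $V$ of
sections such that, for all $X,Y\in\sT$ and all sufficiently large $a$
(depending on $X$ and $Y$),
\[
M(X,Y)_{a+1}=\sum_{\alpha\in V}\alpha\cdot M(X,Y)_a.
\]
\end{definition}

The model is tensoring with a globally generated line bundle on a smooth
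projective variety. We do not require the sections to commute with each
other or with $\Phi$, because for products of two sections this is
automatic. Write $*$ for horizontal composition, so that
\[
\alpha*\beta=\alpha_\Phi\circ\beta=\Phi(\beta)\circ\alpha:\ \ID\to\Phi^2.
\]

\begin{lemma}\label{commute}
Let $\alpha,\beta$ be sections and $r=\alpha*\beta$. Then $\Phi(r)=r_\Phi$.
Moreover, $r*r'=r'*r$ for any two such products $r,r'$.
\end{lemma}

\begin{proof}
Since $\Phi$ is an equivalence, there is a unique section $\sigma\beta$ with
$(\sigma\beta)_\Phi=\Phi(\beta)$. Then
\[
\alpha*\beta=\Phi(\beta)\circ\alpha=(\sigma\beta)_\Phi\circ\alpha
=\sigma\beta*\alpha.
\]
Applying this twice gives $\alpha*\beta=\sigma\alpha*\sigma\beta$. Hence
\[
\Phi(r)=\mathrm{id}_\Phi*\alpha*\beta=\sigma\alpha*\mathrm{id}_\Phi*\beta
=\sigma\alpha*\sigma\beta*\mathrm{id}_\Phi=r_\Phi .
\]
Finally, $r*r'=\Phi^2(r')\circ r=r'_{\Phi^2}\circ r=r'*r$.
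\end{proof}

Suppose now that $\Phi$ is base point free. Let $R$ be the polynomial ring
with one variable for each product $\alpha*\beta$, where $\alpha,\beta\in V$.
It is $\mZ^2$-graded: the variable of a product $\ID\to\Phi^2[i]$ has degree
$(2,i)$. By Lemma~\ref{commute}, each homogeneous $r\in R$ of degree $(a,i)$
defines a natural transformation $r:\ID\to\Phi^a[i]$ which commutes with
$\Phi$. This gives the following properties.

\begin{enumerate}[(M1)]
\item $M(X,Y)$ is a finitely generated bigraded $R$-module. Distinguished
triangles in either argument give long exact sequences of $R$-modules.
\item In all large degrees, $M(X,\Phi Y)$ and $M(\Phi X,Y)$ are isomorphic
as $R$-modules to shifts of $M(X,Y)$. The second isomorphism is given by
applying $\Phi$.
\item Under the identifications from (M2), both $M(X,r_Y)$ and $M(r_X,Y)$
are multiplication by $r$. Indeed, for $f:X\to\Phi^bY$ we have
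\[
\Phi^b(r_Y)\circ f=r_{\Phi^bY}\circ f=\Phi^a(f)\circ r_X.
\]
\end{enumerate}
The space $M(X,X)$ is a ring, with product $f'\cdot f=\Phi^b(f')\circ f$ for
$f\in M(X,X)_b$. By the formula in (M3), $R$ acts on it through a
homomorphism to its center.

\subsection{The dimension bound}

\begin{theorem}\label{general}
If $\Phi$ is base point free, then $\dim\sT\geq\hp(\Phi)-1$.
\end{theorem}

\begin{proof}
Assume $\sT=\langle G\rangle_{e+1}\neq0$. Put $E=M(G,G)$, and let $D$ be the
Krull dimension of the $R$-module $E$. Since $G$ generates $\sT$, property
(M1) gives $\Kdim M(X,Y)\leq D$ for all $X,Y$. Hence
$\dim M(X,Y)_a=O(a^{D-1})$ and $\hp(\Phi)\leq D-1$. It is therefore enough
to prove that $e\geq c$, where $c=D-2$. We may assume $c\geq1$.

\emph{Step 1: a regular sequence.} Choose a prime $\mathfrak p$ which is
minimal over $\operatorname{Ann}_RE$ and has $\Kdim R/\mathfrak p=D$. It is
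homogeneous for the $\mZ^2$-grading. So the fractions of degree $(0,0)$ of
$R/\mathfrak p$ form a field of transcendence degree at least $D-2$. Choose
homogeneous elements $g,g_1,\dots,g_c\in R$ of one and the same degree
$(a,i)$, with $g\notin\mathfrak p$, such that the $t_j=g_j/g$ are
algebraically independent modulo $\mathfrak p$. Necessarily $a>0$.

The localization $E_g$ is a finitely generated module over the finitely
generated $\mC[t_1,\dots,t_c]$-algebra $R_g$. No nonzero polynomial in the
$t_j$ annihilates it. By generic freeness (\cite[Theorem~14.4]{Ei}) there is
a nonzero polynomial $h$ such that $E_g[h^{-1}]$ is a nonzero free module
over $\mC[t_1,\dots,t_c,h^{-1}]$. Write $h=h'/g^p$ with $h'\in R$
homogeneous, and put $u=gh'$. Choose $\tau\in\mC^c$ with $h(\tau)\neq0$, and
put $f_j=g_j-\tau_jg$. Then $f_1,\dots,f_c$ is a regular sequence on $E_u$,
and $E_u/(f_1,\dots,f_c)E_u\neq0$. This quotient is a ring, so
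\begin{equation}\label{unit}
\mathrm{id}_G\notin(f_1,\dots,f_c)E_u.
\end{equation}

\emph{Step 2: Koszul objects.} Put $K_0=G$ and choose distinguished
triangles
\[
K_{j-1}\xrightarrow{\ f_j\ }\Phi^aK_{j-1}[i]\longrightarrow K_j
\xrightarrow{\ \delta_j\ }K_{j-1}[1],\qquad 1\leq j\leq c.
\]
After inverting $u$, the identifications in (M2) hold in all degrees. Apply
$M(G,{}_-)_u$ to these triangles. By (M3) and the regularity of the
sequence, induction on $j$ gives, up to shifts of degree,
\begin{equation}\label{cov}
M(G,K_j)_u\cong E_u/(f_1,\dots,f_j)E_u,\qquad M(G,\delta_j)_u=0.
\end{equation}
Now apply $M({}_-,G)_u$. The same induction shows that precomposition with
$\delta_j$ induces an isomorphism
\[
M(K_{j-1},G)_u\,/\,f_jM(K_{j-1},G)_u\ \cong\ M(K_j,G)_u.
\]
Let $\delta:K_c\to G[c]$ be the composition of the shifted $\delta_j$. Under
the resulting isomorphism $M(K_c,G)_u\cong E_u/(f_1,\dots,f_c)E_u$, it
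corresponds to the class of $\pm\mathrm{id}_G$. By \eqref{unit},
\begin{equation}\label{nonzero}
u^N\cdot\delta\neq0\quad\text{for all }N\geq0.
\end{equation}

\emph{Step 3: ghosts.} By \eqref{cov} and (M1), some power $w$ of $u$
annihilates the images of all the maps $M(G,\delta_j)$. Let $(b,l)$ be the
degree of $w$, and put
\[
\gamma_j=w\circ\delta_j:\ K_j\to\Phi^bK_{j-1}[l+1].
\]
Since $w$ commutes with $\Phi$, the map $\Hom^*(G,\Phi^p(\gamma_j))$ is the
restriction of $w\cdot M(G,\delta_j)$ to degree $p$. Thus $\Phi^p(\gamma_j)$
is a $G$-ghost for every $p\geq0$. By naturality of $w$ we have, with shifts
omitted,
\[
\Phi^{(c-1)b}(\gamma_1)\circ\dots\circ\Phi^b(\gamma_{c-1})\circ\gamma_c
=\pm\,w^c\cdot\delta.
\]
This is nonzero by \eqref{nonzero}. Lemma~\ref{standard}\eqref{ghost} gives
$K_c\notin\langle G\rangle_c$, and therefore $e\geq c$.
\end{proof}

\section{Nested full twists}\label{s4}

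We return to the setting of Subsection~\ref{s2.3} and put
\[
\Phi=\Theta_n\otimes\Theta_{n-1}\otimes\dots\otimes\Theta_2\in\sK_n.
\]
We use the same letter for the autoequivalence of $\cD^b(\mathscr A)$ which
it defines. Tensor products and the action are written as juxtaposition.

\begin{proposition}\label{bpf}
The autoequivalence $\Phi$ of $\cD^b(\mathscr A)$ is base point free.
\end{proposition}

For the proof we first let the exponents of the $\Theta_m$ vary
independently.

\begin{lemma}\label{scalar}
For each eigenmap $\alpha$ of level $m$ there is $\kappa_\alpha\in\mC^\times$
with $\Theta_m\otimes\alpha=\kappa_\alpha\,(\alpha\otimes\Theta_m)$.
Consequently $\beta\otimes\alpha=\kappa_\alpha\,(\alpha\otimes\beta)$ for
any two eigenmaps $\alpha,\beta$ of level $m$.
\end{lemma}

\begin{proof}
Apply the naturality of the isomorphism in Theorem~\ref{EH}\eqref{EH.2} to
$\alpha$. It shows that $\Theta_m\otimes\alpha$ and $\alpha\otimes\Theta_m$
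differ by automorphisms of their common source and target. These objects are
invertible, so their endomorphism rings in $\sK_m$ are isomorphic to that of
$\mathbf 1$, which is $\mC$. This proves the first claim. The second follows
from $\beta\otimes\alpha=(\Theta_m\otimes\alpha)\circ\beta$ and
$\alpha\otimes\beta=(\alpha\otimes\Theta_m)\circ\beta$.
\end{proof}

For $2\leq m\leq n+1$ and $X,Y\in\cD^b(\mathscr A)$ define
\[
N_m(X,Y)=\bigoplus_{a_n,\dots,a_m\geq0}
\Hom^*\big(X,\Theta_n^{a_n}\cdots\Theta_m^{a_m}Y\big).
\]
An eigenmap $\alpha$ of level $l\geq m$ acts on this space by inserting a
new factor $\Theta_l$ at the left end of the block $\Theta_l^{a_l}$.
Operators of different levels commute, because they act in different tensor
factors. Operators of the same level commute up to the scalars from
Lemma~\ref{scalar}. So $N_m(X,Y)$ is a multigraded module over a skew
polynomial ring $P_m$, whose variables are the eigenmaps of levels
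$m,\dots,n$. The ring $P_m$ is noetherian and does not depend on $X$ and
$Y$. Morphisms in $Y$ induce $P_m$-linear maps.

\begin{lemma}\label{fg}
The $P_m$-module $N_m(X,Y)$ is finitely generated for all $X,Y$.
\end{lemma}

\begin{proof}
We use descending induction on $m$. The space $N_{n+1}(X,Y)=\Hom^*(X,Y)$ is
finite dimensional.

Let $m\leq n$, let $\alpha$ be an eigenmap of level $m$, and put
$Y'=\Cone(\alpha)Y$. We claim that if $N_m(X,Y')$ is finitely generated,
then so is $N=N_m(X,Y)$. Let $N^+\subset N$ be the submodule where
$a_m\geq1$. The triangle $Y\to\Theta_mY\to Y'$ gives an exact sequence of
$P_m$-modules
\[
N\longrightarrow N^+\longrightarrow N_m(X,Y').
\]
The first map inserts $\alpha$ at the \emph{right} end of the block
$\Theta_m^{a_m}$. By Lemma~\ref{scalar} its image is $\alpha N$. Hence
$N^+/\alpha N$ embeds into a noetherian module. The quotient
$N/N^+=N_{m+1}(X,Y)$ is finitely generated by the induction hypothesis. So
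$N/\alpha N$ is finitely generated. Since $\alpha$ raises $a_m$, and $a_m$
is bounded below, the graded Nakayama lemma proves the claim.

Now put $Y_p=\Cone(\alpha_p)\cdots\Cone(\alpha_1)Y$, where the $\alpha_p$
are the eigenmaps of level $m$. The last of these objects is zero by
Theorem~\ref{EH}\eqref{EH.1}. Applying the claim repeatedly, we arrive at
$Y_0=Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bpf}]
Let $V$ be the set of sections
$\alpha=\alpha^{(n)}\otimes\dots\otimes\alpha^{(2)}$, where $\alpha^{(m)}$
is an eigenmap of level $m$. Put $\Psi_a=\Theta_n^a\cdots\Theta_2^a$.

We define an isomorphism $\rho_a:\Phi\Psi_a\to\Psi_{a+1}$ as follows. For
$m=2,3,\dots,n$ in turn, move the factor $\Theta_m$ of $\Phi$ to the right
until it reaches the block $\Theta_m^a$. It only has to pass factors
$\Theta_l$ with $l>m$, and for this we use Theorem~\ref{EH}\eqref{EH.2} in
$\sK_l$. These isomorphisms are natural in the object being moved, and they
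are scalars on shifts of $\mathbf 1$. Hence
$\rho_a\circ(\alpha\otimes\Psi_a)$ is, up to a nonzero scalar, the map which
inserts each $\alpha^{(m)}$ at the left end of its own block.

Define isomorphisms $\iota_a:\Phi^a\to\Psi_a$ by $\iota_0=\mathrm{id}$ and
$\iota_{a+1}=\rho_a\circ(\Phi\otimes\iota_a)$. They identify $M(X,Y)_a$ with
the component of $N_2(X,Y)$ of degree $(a,\dots,a)$. Up to nonzero scalars,
they turn the action of $\alpha\in V$ into multiplication by
$\alpha^{(n)}\cdots\alpha^{(2)}\in P_2$.

By Lemma~\ref{fg}, $N_2(X,Y)$ is generated in degrees all of whose
coordinates are at most some $a_0$. Let $a\geq a_0$. A monomial of $P_2$
which takes a generator to degree $(a+1,\dots,a+1)$ contains a variable of
every level. It is therefore left divisible by some
$\alpha^{(n)}\cdots\alpha^{(2)}$. This gives
$M(X,Y)_{a+1}=\sum_{\alpha\in V}\alpha\cdot M(X,Y)_a$.
\end{proof}

\section{The Grothendieck group at a root of unity}\label{s5}

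The Jucys-Murphy elements of $\mathcal H_n$ are defined by $X_1=1$ and
$X_{i+1}=H_iX_iH_i$. They commute with each other, and the full twist on $m$
strands equals $X_1\cdots X_m$. So $\Phi$ acts on $\mathsf K$ by
\begin{equation}\label{class}
\varphi=\prod_{i=1}^nX_i^{\,n+1-i}.
\end{equation}
Let $\overline{\mathsf K}$ be the specialization of $\mathsf K$ at
$v=\sqrt{-1}$. The usual Hecke parameter $q=v^{-2}$ then equals $-1$.

\begin{proposition}\label{jordan}
Let $\la$ be a strict partition of $n$. If $\mathscr A=\cO_0^\mu$, assume
that $\la\trianglerighteq\mu$. Then $\varphi$ has a Jordan block on
$\overline{\mathsf K}$ of size at least $\ba(\la)+1$, with eigenvalue $1$ or
$-1$.
\end{proposition}

\subsection{A tableau with layers of constant parity}

The \emph{content} of the box in row $r$ and column $c$ is $c-r$. The next
construction is James's ladder filling for $q=-1$.

\begin{lemma}\label{tableau}
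Let $\la$ be a strict partition of $n$. There are a standard tableau of
shape $\la$ and a decomposition of $\{1,\dots,n\}$ into consecutive
intervals $I_1,I_2,\dots$ with the following properties.
\begin{enumerate}[(a)]
\item The sizes $j_t=|I_t|$ are the column lengths of $\la$, in some order.
\item The boxes with entries in a given $I_t$ have contents of the same
parity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\la$ have $k$ rows. As $\la$ is strict, each of $1,\dots,k$ occurs as a
column length. Put $j_t=t$ for $t\leq k$, and let
$j_{k+1}\geq j_{k+2}\geq\dots$ be the remaining column lengths. Start from
the empty diagram. At stage $t$, add one box to each of the first $j_t$
rows, from top to bottom, and number the boxes consecutively.

Every intermediate shape is a partition, so the tableau is standard. In the
end row $r$ has $|\{t:j_t\geq r\}|=\la_r$ boxes. If $r\leq j_t$, then row
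$r$ has received a box at exactly the stages $r,r+1,\dots,t$ so far. Hence
the box added to it at stage $t$ has content $t-2r+1$, whose parity does not
depend on $r$.
\end{proof}

\subsection{Kato modules}

Let $\widehat{\mathcal H}_j$ be the affine Hecke algebra of $\mathrm{GL}_j$
at $v=\sqrt{-1}$. It is generated by $H_1,\dots,H_{j-1}$ and the Laurent
polynomial ring $\mathcal L=\mC[X_1^{\pm1},\dots,X_j^{\pm1}]$, and the
symmetric Laurent polynomials are central. For $\varepsilon\in\mC^\times$
let $K_j(\varepsilon)$ be the module induced from the character
$X_i\mapsto\varepsilon$ of $\mathcal L$. Kato's theorem says that
$K_j(\varepsilon)$, which has dimension $j!$, is simple (\cite{Ka}; see
\cite[Section~3.2]{CR} for arbitrary $q$).

\begin{lemma}\label{kato}
As an $\mathcal L$-module, $K_j(\varepsilon)$ is isomorphic to the
coinvariant algebra
\[
C_j=\mC[y_1,\dots,y_j]/(\text{symmetric polynomials without constant term}),
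\]
with $X_i$ acting as $\varepsilon\exp(y_i)$. If $c_1,\dots,c_j\in\mC$ are
distinct, then $(\sum_ic_iy_i)^{\binom j2}\neq0$ in $C_j$.
\end{lemma}

\begin{proof}
The $\widehat{\mathcal H}_j$-module induced from a character of the finite
Hecke algebra is free of rank one over $\mathcal L$. Take its quotient by
the symmetric Laurent polynomials which vanish at
$(\varepsilon,\dots,\varepsilon)$. The substitution
$X_i=\varepsilon\exp(y_i)$ identifies this quotient with $C_j$. It contains
a joint eigenvector of the $X_i$ with all eigenvalues $\varepsilon$, so it
receives a nonzero map from $K_j(\varepsilon)$. This map is an isomorphism,
because the source is simple and both modules have dimension $j!$.

In degree $\binom j2$, antisymmetrization kills the ideal defining $C_j$. On
the other hand, the antisymmetrization of $\exp(\sum_i c_iy_i)$ is
$\det(\exp(c_iy_l))$. Its component of degree $\binom j2$ is a nonzero
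multiple of $\prod_{i<l}(c_i-c_l)(y_i-y_l)$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{jordan}]
By Young's rule and Subsection~\ref{s2.3}, the simple $S_n$-module labelled
by $\la'$ occurs in $\mathsf K$ at $v=1$. Hence the corresponding simple
module of the split semisimple algebra $\mC(v)\otimes\mathcal H_n$ occurs in
$\mC(v)\otimes\mathsf K$.

Take the tableau from Lemma~\ref{tableau}, and let $b_i$ be the content of
its box with entry $i$. The seminormal basis vector of the transposed
tableau (see \cite[Chapter~3]{Ma}) is a nonzero
$\xi\in\mC(v)\otimes\mathsf K$ with $X_i\xi=q^{-b_i}\xi$ for all $i$. As
$\mathsf K$ is free over $\mC[v^{\pm1}]$, we can rescale $\xi$ so that it
lies in $\mathsf K$ and has a nonzero image
$\overline\xi\in\overline{\mathsf K}$. Then
$X_i\overline\xi=(-1)^{b_i}\overline\xi$. This sign has a constant value
$\varepsilon_t$ on each interval $I_t$.

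The elements $X_i^{\pm1}$, together with those $H_i$ for which $i$ and $i+1$
lie in the same interval, define an action of
$\bigotimes_t\widehat{\mathcal H}_{j_t}$ on $\overline{\mathsf K}$. The
submodule generated by $\overline\xi$ is a nonzero quotient of the simple
module $\bigotimes_tK_{j_t}(\varepsilon_t)$, and so is isomorphic to it. By
Lemma~\ref{kato} and \eqref{class}, this submodule can be identified with
$\bigotimes_tC_{j_t}$ in such a way that $\varphi$ acts as
$\pm\exp(\omega)$, where
\[
\omega=\sum_t\omega_t,\qquad\omega_t=\sum_{i\in I_t}(n+1-i)\,y_i.
\]
Put $d_t=\binom{j_t}2$, which is the top degree of $C_{j_t}$, and
$d=\sum_td_t=\ba(\la)$. Then $\omega^d$ is a positive multiple of
$\bigotimes_t\omega_t^{d_t}$, which is nonzero by Lemma~\ref{kato}. Since
$\omega^{d+1}=0$, we get $(\exp(\omega)-1)^d=\omega^d\neq0$. The claim
follows.
\end{proof}

\begin{corollary}\label{entropy}
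For $\la$ as in Proposition~\ref{jordan}, we have $\hp(\Phi)\geq\ba(\la)$ on
$\cD^b(\mathscr A)$.
\end{corollary}

\begin{proof}
The number $\dim\Hom^*(A,\Phi^aA)$ is the total dimension of the cohomology
of $\Phi^aA$. Write the operator $\varphi^a$ on $\mathsf K$ as a matrix,
using the basis of indecomposable projective modules in the source and the
basis of simple modules in the target. The coefficients of its entries are
alternating sums of graded multiplicities in this cohomology. So the value
of each entry at $v=\sqrt{-1}$ has modulus at most $\dim\Hom^*(A,\Phi^aA)$.
By Proposition~\ref{jordan}, the largest of these moduli is at least
$\epsilon\,a^{\ba(\la)}$, for some $\epsilon>0$ and all large $a$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{mainpar}]
The lower bound follows from Theorem~\ref{general}, Proposition~\ref{bpf}
and Corollary~\ref{entropy}.

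For the upper bound, let $w_0^\mu$ be the longest element of the Weyl group
of the Levi subalgebra. By \cite{BGS}, the algebra $A$ is the Koszul dual of
a singular block with singularity of type $\mu$. By \cite{CM}, the global
dimension of that block is twice the value of Lusztig's $\ba$-function at
$w_0w_0^\mu$. This value is $\sum_j\binom{\mu'_j}2=\ba(\mu)$. Hence the
graded algebra $A$ vanishes in degrees above $2\ba(\mu)$, and
Lemma~\ref{standard}\eqref{loewy} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainreg}]
Let $\la$ be obtained from $(k,k-1,\dots,1)$ by adding $n-k(k+1)/2$ boxes to
the first row. It is strict, and
$\ba(\la)=\sum_{j\leq k}\binom j2=\binom{k+1}3$. The lower bound follows as
in the previous proof. The largest admissible $k$ is $\sqrt{2n}+O(1)$, which
gives the asymptotic statement.

For the upper bound, recall that the Verma modules in $\cO_0$ form a full
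exceptional collection, with nonzero extensions only between modules which
are comparable in the Bruhat order. Grouping them by length gives a
semiorthogonal decomposition of $\cD^b(\cO_0)$ with $\ell(w_0)+1$
components. Each component consists of sums of shifts of Verma modules. So
$\cD^b(\cO_0)=\langle\Delta\rangle_{\ell(w_0)+1}$, where $\Delta$ is the sum
of all Verma modules in the block.
\end{proof}

\section{Applications}\label{s6}

\subsection{Growth of twisting functors}

Let $\mg=\mathfrak{sl}_n$. By \cite{MOS}, the Koszul self-duality of the
graded derived category of $\cO_0$ intertwines the derived coshuffling
functors with the derived completion functors, which are the inverses of the
derived twisting functors. Let $\Phi^!$ be the product of derived completion
functors for the braid which defines $\Phi$.

For complexes of graded modules, the ungraded space $\Hom^*$ is the sum of
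the graded morphism spaces over all shifts of degree and position. Koszul
duality preserves this sum. Moreover, $\hp$ can be computed on such
complexes, since they generate $\cD^b(\cO_0)$. Hence
\[
\hp(\Phi^!)=\hp(\Phi)\geq\binom{k+1}3\qquad\text{whenever }k(k+1)/2\leq n.
\]
Both functors come from a pure braid, so they act trivially on the ungraded
Grothendieck group.

\subsection{Representation dimension}

Let $M$ be a generator-cogenerator of $A\text{-}\mathrm{mod}$. Then
$\cD^b(A\text{-}\mathrm{mod})$ is a quotient of the bounded derived category
of the endomorphism algebra of $M$. By Lemma~\ref{standard}\eqref{loewy},
Auslander's representation dimension of $A$ is therefore at least
$\dim\cD^b(A\text{-}\mathrm{mod})$ (cf.\ \cite{Op}). So the lower bounds of
Theorems~\ref{mainpar} and~\ref{mainreg} also hold for the representation
dimension. In particular, the representation dimension of $\cO_0$ is not
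bounded by any linear function of the rank.

\subsection{Grassmannians}

For $\mu=(n-m,m)$ with $2m<n$, the category $\cO_0^\mu$ is equivalent to the
category of Schubert constructible perverse sheaves on the Grassmannian of
$m$-planes in $\mC^n$ (see \cite{BGS}). Here $\ba(\mu)=m$, so its derived
category has dimension between $m-1$ and $2m$. These bounds do not depend on
$n$, although the Grassmannian has dimension $m(n-m)$.

\end{document}
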